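# On the quasi-simplicity of real Fano threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A real del Pezzo surface is determined up to deformation by the diffeomorphism type of its complex conjugation, and so is a real cubic threefold. We show that this property, known as quasi-simplicity, fails for Fano threefolds. We give explicit pairs of real quartic threefolds, of quartic double solids, and of sextic double solids that are equivariantly diffeomorphic but not deformation equivalent. The diffeomorphisms come from a general classification theorem. It says that if the real part of a simply connected threefold with $H_2=\mathbb Z$ is connected, homologically primitive, and not too close to being maximal, then the real part and its hyperplane class determine the real structure up to diffeomorphism.

> *La mathématique est l'art de donner le même nom à des choses différentes.*
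>
> H. Poincaré, *Science et méthode*

## §1. Introduction

A real variety can be viewed as a complex manifold $X$ with an anti-holomorphic involution $c$, its *real structure*. A *real deformation* is a proper holomorphic submersion over a disc, with Kähler fibres, together with a real structure covering the complex conjugation of the disc. The fibres over real points are called *deformation equivalent*, and this relation is extended by transitivity. Deformation equivalent real varieties are equivariantly diffeomorphic. A deformation family of complex varieties is *quasi-simple* if the converse holds for its real members.

Curves are quasi-simple by the work of F. Klein and G. Weichold. The same is true of K3 and Enriques surfaces, see [DIK]. A. Degtyarev and V. Kharlamov [DK] proved it for rational surfaces, so it holds for all Fano varieties of dimension at most two. Counterexamples among surfaces of general type were found by V. Kharlamov and Vik. Kulikov [KK].

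The known classifications of Fano varieties of higher dimension follow the pattern of rational surfaces. V. Krasnov showed that the nine classes of real cubic threefolds [Kra1] are distinguished by the topology of the real structure. He showed the same for the nine classes of intersections of two real quadrics in $P^5$ [Kra2]. S. Finashin and V. Kharlamov [FK] proved that cubic fourfolds are quasi-simple. For recent work on real loci of Fano threefolds, see [FM], [Ki]. As far as we know, it has remained open whether all Fano threefolds are quasi-simple.

We show that they are not, already for hypersurfaces of the next degree. Put $q(t)=(t^2-1)^2$ and $r(t)=t^4-4t+3$. Then *the quartics in $P^4$ with affine equations*
$$q(x_1)+q(x_2)+r(x_3)+r(x_4)=\tfrac32,\qquad q(x_1)+q(x_2)+q(x_3)+r(x_4)=\tfrac52$$
*are equivariantly diffeomorphic and are not deformation equivalent.* We construct similar pairs of quartic double solids, which are del Pezzo threefolds, and of sextic double solids (Theorem 5.1.1).

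Distinguishing these varieties is easy, and most of the paper is spent on the diffeomorphisms. By C. T. C. Wall [W1] and P. Jupp [J], a simply connected threefold with $H_2=\mathbb Z$ is determined as a smooth manifold by a few numerical invariants. Theorem 4.2.1 is a real counterpart of this result. Under the assumptions of 2.1, *every diffeomorphism of the real parts which preserves the hyperplane class modulo 2 extends to an equivariant diffeomorphism of the threefolds.*

The proof applies M. Kreck's modified surgery [Kr] to the quotient by $c$ of the complement of the real part. This approach to involutions on 6-manifolds is due to M. Olbermann [O1], [O2], who treated manifolds with $H_3=0$; see also Y. Su [Su]. In our setting $H_3$ is large and contains the real part as a primitive class. The obstruction then comes from the group $\Omega_6^{\mathrm{Pin}^-}=\mathbb Z/16$, and we show that it can be removed by twisting the normal bundle of the real part.

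Section 2 describes the quotient of the complement, and Section 3 contains the bordism computations. The classification theorem is proved in Section 4 and applied to Fano threefolds in Section 5. In Section 6 we comment on the assumptions.

## §2. The exterior of the real part

### 2.1. Admissible threefolds

In Sections 2 and 4, $X$ is a non-singular real projective threefold with $\pi_1(X)=0$ and $H_2(X)=\mathbb Z$. Its homology is then torsion free. We assume that the real part $F=\operatorname{Fix}c$ is non-empty and connected.

Let $\mathcal H$ be the ample generator of $\operatorname{Pic}X=H^2(X)$, and let $h=c_1(\mathcal H)$. Since $F\neq\varnothing$, the bundle $\mathcal H$ is defined over $\mathbb R$. Its real points form a line bundle $L$ over $F$. We call $\ell=w_1(L)$ the *hyperplane class* of $F$.

The *numerical type* of $X$ consists of $h^3$, $hp_1(X)$, $b_3(X)$, and the residue $\varepsilon\in\mathbb Z/2$ defined by $w_2(X)=\varepsilon h$. The *deficiency* $d$ is defined by $2d=b_*(X)-b_*(F)$, where $b_*$ is the total Betti number modulo 2.

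Intersection with $F$ is a homomorphism from $H_3(X)$ to $H_3(X,X\setminus F)$. The latter group is $\mathbb Z$ if $F$ is orientable and $\mathbb Z/2$ otherwise. We call $F$ *primitive* if this homomorphism is onto. We call $X$ *admissible* if $F$ is primitive and $d\ge7$.

Let $\nu\cong TF$ be the normal bundle of $F$. Identify an invariant tubular neighborhood $U$ of $F$ with the disc bundle of $\nu$, so that $c$ acts as $-1$ on the fibres. Put
$$\widetilde N=X\setminus\operatorname{int}U,\qquad N=\widetilde N/c.$$
We call $N$ the *exterior*. Its boundary is the $\mathbb{RP}^2$-bundle $P(\nu)$ over $F$, and $2\chi(N)=\chi(X)=4-b_3$.

### 2.2. The normal type

The real structure of $\mathcal H$ lets it descend to a real plane bundle $E$ over $N$. For any plane bundle $E$ we write
$$\lambda=\det E,\qquad x=w_1(E),\qquad y=w_2(E).$$
We put $\eta=\lambda$ if $\varepsilon=0$, and $\eta=E$ if $\varepsilon=1$.

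The pull-back of $\eta$ to $\widetilde N$ is oriented by the complex structure of $\mathcal H$. The involution $c$ reverses both this orientation and that of $X$. Hence $TN\oplus\eta$ has a *canonical orientation*.

**2.2.1. Lemma.** *If $F$ is primitive, then the map $N\to BO(2)$ classifying $E$ is 3-connected, and $TN\oplus\eta$ admits a spin structure.*

*Proof.* Since $F$ has codimension 3, the manifold $\widetilde N$ is simply connected. By primitivity and the exact sequence of the pair $(X,\widetilde N)$, we have $H_2(\widetilde N)=H_2(X)$. So the classifying map induces isomorphisms on $\pi_1$ and $\pi_2$, given by $x$ and $h$. As $\pi_3(BO(2))=0$, it is 3-connected.

In particular, $x^2,y$ is a basis of $H^2(N;\mathbb Z/2)$. On a fibre of $P(\nu)$ we have $TN=T\mathbb{RP}^2\oplus\mathbb R^4$ and $E=\lambda\oplus\mathbb R$. Restricting to this fibre and pulling back to $\widetilde N$, we find $w_2(N)=x^2+\varepsilon y$. Together with $w_1(N)=x$, this gives $w_2(TN\oplus\eta)=0$. ∎

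### 2.3. Splitting off handles

Let $a$ be the rank of $1+c_*$ on $H_3(X;\mathbb Z/2)$.

**2.3.1. Lemma.** *One has $a\ge d-2$.*

*Proof.* Consider the Borel spectral sequence with $E_2^{p,q}=H^p(\mathbb Z/2;H^q(X;\mathbb Z/2))$. In each large total degree its limit has dimension $b_*(F)$. For $p>0$, the terms in row $q=3$ have dimension $b_3-2a$. The terms in rows $0,2,4,6$ have dimension one, and the other rows vanish.

Since $c$ has a fixed point, no non-zero differential ends in row 0. None starts in row 6, which is generated by the equivariant Gysin class of that point. So rows 0 and 6 survive, and row 3 loses at most two dimensions. Thus $b_*(F)\ge b_3-2a$. It remains to use $b_*(X)=b_3+4$. ∎

**2.3.2. Lemma.** *If $X$ is admissible, then $N\cong N_0\,\#\,2(S^3\times S^3)$ for some $N_0$.*

*Proof.* The intersection form on $K=H_3(X)$ is unimodular and skew-symmetric, and $c$ changes its sign. Hence $b(u,v)=u\cdot cv$ is symmetric. By Arnold's lemma (see [DIK]), $b(u,u)\equiv u\cdot F \pmod 2$.

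Both eigenlattices of $c$ are isotropic, so $K^+=\ker(1-c)$ is a Lagrangian direct summand. Choose a Lagrangian complement $\Lambda$; it is dual to $K^+$. For $u,v\in\Lambda$ we have $b(u,v)=u\cdot(1+c)v$. Since $(1+c)K^+=2K^+$, the form $b$ has rank $a$ on $\Lambda/2\Lambda$, and $a\ge5$ by 2.3.1.

Every $u\in K^+$ satisfies $u\cdot F=0$ in $H_3(X,X\setminus F)$. If $F$ is orientable, this holds because $[F]\in K^+$. Otherwise it follows from Arnold's lemma. So intersection with $F$ remains onto when restricted to $\Lambda$. Its kernel $\Lambda_0\subset\Lambda$ maps onto a hyperplane of $\Lambda/2\Lambda$. On this hyperplane $b$ is alternating of rank at least $a-2\ge3$, hence of rank at least 4.

We can therefore choose $u_1,\dots,u_4\in\Lambda_0$, forming part of a basis of $\Lambda$, such that
$$b(u_i,u_j)\equiv J_{ij}\pmod 2,\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
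Take $u_j^*\in K^+$ with $u_i\cdot u_j^*=\delta_{ij}$. Replace $u_i$ by $u_i+\sum_j n_{ij}u_j^*$, where $2n_{ij}=J_{ij}-b(u_i,u_j)$. The matrix $(n_{ij})$ is symmetric, so now
$$u_i\cdot u_j=0,\qquad u_i\cdot cu_j=J_{ij},\qquad u_i\cdot F=0.$$

By the last equality, the classes $u_i$ lift to $H_3(\widetilde N)$. Since $\widetilde N$ is simply connected, the lifts are spherical. Thus $u_1,cu_2,u_3,cu_4$ are represented by immersed 3-spheres in $N$. They form two orthogonal hyperbolic pairs for the intersection form with values in $\mathbb Z[\pi_1N]$.

Wall's self-intersection number of such a sphere lies in $(\mathbb Z/2)\cdot1\oplus\mathbb Z\cdot c$, see [W2, Theorem 5.2]. For a sphere in the class $u$, the coefficient of $c$ is $\pm\frac12u\cdot cu=0$. The coefficient of $1$ can be made zero by adding a local double point. The Whitney trick now gives two disjoint pairs of embedded spheres, each pair meeting transversally at one point. Their normal bundles are trivial because $\pi_2(SO(3))=0$. So a neighborhood of each pair is a punctured $S^3\times S^3$. ∎

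## §3. Auxiliary bordism computations

### 3.1. Twisted spin bordism

Let $\xi$ be a vector bundle over $BO(2)$. A *$\xi$-structure* on a manifold $M$ consists of a plane bundle $E$, together with an orientation and a spin structure on $TM\oplus\xi(E)$. We denote the bordism groups of such manifolds by $\Omega_n(\xi)$.

The circle bundle of the universal bundle $E$ is $BO(1)$, and over it $\eta$ is stably isomorphic to $\lambda$. So the sequence of the pair (disc bundle, circle bundle), together with the Thom isomorphism, gives an exact sequence
$$\Omega_6^{\mathrm{Pin}^-}\longrightarrow\Omega_6(\eta)\longrightarrow\Omega_4(\eta\oplus E).\tag{1}$$
The first map equips a manifold with $E=\det TM\oplus\mathbb R$. The second takes the zero set of a generic section of $E$.

By [ABP], $\Omega_6^{\mathrm{Pin}^-}=\mathbb Z/16$. Since $\chi(\mathbb{RP}^6)$ is odd, $\mathbb{RP}^6$ is a generator; we fix a $\mathrm{Pin}^-$-structure on it.

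### 3.2. The four-dimensional term

The bundle $\eta\oplus E$ is oriented, so an $(\eta\oplus E)$-structure orients a manifold.

**3.2.1. Proposition.** *An element $[Z,E]\in\Omega_4(\eta\oplus E)$ is zero if the signature $\sigma(Z)$ and the number $p_1(E)[Z]$ vanish.*

*Proof.* We use the Atiyah–Hirzebruch spectral sequence with $E^2_{p,q}=H_p(BO(2);\Omega_q^{\mathrm{Spin}})$. Here $\Omega_q^{\mathrm{Spin}}=\mathbb Z,\mathbb Z/2,\mathbb Z/2,0,\mathbb Z$ for $q=0,\dots,4$.

The differential $E^2_{p,1}\to E^2_{p-2,2}$ is dual to the operator $D=Sq^2+w_2(\eta\oplus E)$ on $H^*(BO(2);\mathbb Z/2)=(\mathbb Z/2)[x,y]$. The differential $E^2_{p,0}\to E^2_{p-2,1}$ is reduction modulo 2 followed by the dual of $D$; see [T]. Using $Sq^1y=xy$, we obtain the following values.

| | $w_2(\eta\oplus E)$ | $Dx$ | $Dy$ | $D(x^3)$ | $D(xy)$ |
|---|---|---|---|---|---|
| $\varepsilon=0$ | $x^2+y$ | $x^3+xy$ | $x^2y$ | $x^3y$ | $0$ |
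| $\varepsilon=1$ | $x^2$ | $x^3$ | $x^2y+y^2$ | $0$ | $xy^2$ |

Let $A\subset\Omega_4(\eta\oplus E)$ be the kernel of $p_1(E)$, and let $A_0\subset A$ be the image of $\Omega_4^{\mathrm{Spin}}$. We first bound the index of $A_0$ in $A$. Recall that all torsion in $H_*(BO(2))$ has order two. Note also that the image of $Sq^1$ in $H^5$ is spanned by $Sq^1(x^2y)=x^3y$.

*The term $E_{4,0}$.* The group $H_4(BO(2))$ is $\mathbb Z\oplus\mathbb Z/2$, and the kernel of $p_1$ is its torsion subgroup. The element of order two pairs non-trivially with $x^2y$. It pairs trivially with $y^2$, which is the reduction of $p_1$. So it pairs non-trivially with $Dy$ and does not survive. Hence $A$ has zero image in $E^\infty_{4,0}$.

*The term $E_{2,2}$.* The group $E^2_{2,2}$ has order four. The incoming differential is non-zero since $Dy\ne0$. So $|E^\infty_{2,2}|\le2$.

*The term $E_{3,1}$.* The group $E^2_{3,1}$ has order four. The outgoing differential is non-zero since $Dx\ne0$. So $|E^\infty_{3,1}|\le2$. The reductions of integral 5-dimensional homology classes form the annihilator of $x^3y$, so one of them pairs non-trivially with $xy^2$. For $\varepsilon=1$ the incoming differential is therefore non-zero as well, and $E^\infty_{3,1}=0$.

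Thus $[A:A_0]\le4$ if $\varepsilon=0$, and $[A:A_0]\le2$ if $\varepsilon=1$. The signature maps $A_0$ isomorphically onto $16\mathbb Z$. To prove that it is injective on $A$, it suffices to find an element of $A$ of signature $\pm4$ in the first case and $\pm8$ in the second. We use the equality $w_2(Z)=w_2(\Lambda^+)$, where $\Lambda^+$ is the bundle of self-dual 2-forms.

For $\varepsilon=1$, let $Z$ be an Enriques surface, so $\sigma(Z)=-8$. On its K3 cover, $\Lambda^+$ is trivialized by an invariant Kähler form and the real and imaginary parts of a holomorphic 2-form. Hence on $Z$ we have $\Lambda^+=\mathbb R\oplus2\lambda$ for a real line bundle $\lambda$. Take $E=\lambda\oplus\mathbb R$. Then $TZ\oplus 2E$ is spin.

For $\varepsilon=0$, let $Z$ be Hitchin's quotient of an Enriques surface by a free anti-holomorphic involution [H], so $\sigma(Z)=-4$. The three forms on the K3 cover can be chosen so that each deck transformation preserves each of them up to sign. Then $\Lambda^+$ is an orientable sum of three real line bundles. Let $E$ be the sum of two of them. Then $\Lambda^+=E\oplus\det E$, and $TZ\oplus\lambda\oplus E$ is spin.

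In both cases $E$ is a sum of real line bundles, so $p_1(E)[Z]=0$. ∎

Let $M$ be a closed 6-manifold with an $\eta$-structure, and let $\widetilde M$ be the double cover defined by $\lambda$. Both $\widetilde M$ and the pull-back of $E$ are oriented. Denote the Euler class of this pull-back by $h$.

**3.2.2. Corollary.** *If $h^3[\widetilde M]=hp_1[\widetilde M]=0$, then $[M]=m[\mathbb{RP}^6]$ in $\Omega_6(\eta)$ for some $m\equiv\chi(M)\pmod2$.*

*Proof.* Let $Z$ be the zero set of a generic section of $E$. Its preimage in $\widetilde M$ is dual to $h$, so
$$2p_1(E)[Z]=h^3[\widetilde M],\qquad 6\sigma(Z)=(hp_1-h^3)[\widetilde M].$$
Now apply 3.2.1 and the sequence (1). The congruence holds because the parity of $\chi$ is a bordism invariant. ∎

### 3.3. A projective bundle over the four-sphere

Let $V$ be the rank 3 bundle over $S^4$ whose clutching map generates $\pi_3(SO(3))$. It has $p_1(V)[S^4]=\pm4$.

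**3.3.1. Lemma.** *For any $\mathrm{Pin}^-$-structure on $P(V)$, one has $[P(V)]=\pm2[\mathbb{RP}^6]$ in $\Omega_6^{\mathrm{Pin}^-}$.*

*Proof.* Since $\Omega_7^{\mathrm{Spin}}=0$, passing to the hypersurface dual to a double cover is an isomorphism $\Omega_7^{\mathrm{Spin}}(B\mathbb Z/2)\to\Omega_6^{\mathrm{Pin}^-}$, see [ABP]. For suitable orientations and spin structures, it sends $\mathbb{RP}^7$ to $\mathbb{RP}^6$ and $P(V\oplus\mathbb R)$ to $P(V)$.

Write $[P(V)]=m[\mathbb{RP}^6]$ with $m\ge0$. Then there is a spin bordism over $B\mathbb Z/2$ between $P(V\oplus\mathbb R)$ and $m$ copies of $\mathbb{RP}^7$. Close up its double cover by the disc bundle of $V\oplus\mathbb R$ and $m$ discs. We obtain a closed spin 8-manifold with an involution, which lifts to an involution of the spin structure. The fixed set consists of $S^4$ and $m$ points.

The trace of this involution on the index of the Dirac operator is an integer. We compute it by the fixed point formula [AS], [AH]. All $m$ points give the same contribution, $\pm\frac1{16}$. If $t_1,t_2$ are the formal roots of $V\oplus\mathbb R$, the sphere contributes
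$$\pm\prod_{i=1}^2\frac1{2\cosh(t_i/2)}\,[S^4]=\mp\frac1{32}\,p_1(V)[S^4]=\pm\frac18 .$$
Hence $m\equiv\pm2\pmod{16}$. ∎

## §4. Equivariant diffeomorphisms

### 4.1. Surgery and cancellation

An $\eta$-structure is a lift of the stable normal bundle to $BO(2)\times B\mathrm{Spin}$. Since $B\mathrm{Spin}$ is 3-connected, this lift is a normal 2-smoothing in the sense of [Kr] whenever the map to $BO(2)$ is 3-connected.

We need the following case of Kreck's results on even-dimensional manifolds with finite fundamental group. See [Kr, Theorems 2, 4 and Corollary 4], and also [CS, §2] for the formulation relative to the boundary.

**4.1.1. Kreck's theorem.** *Let $N,N'$ be compact connected 6-manifolds with $\eta$-structures whose maps to $BO(2)$ are 3-connected. Assume that $\chi(N)=\chi(N')$ and $N\cong N_0\,\#\,2(S^3\times S^3)$. Let $\varphi\colon\partial N\to\partial N'$ be a diffeomorphism compatible with the structures. If $N\cup_\varphi(-N')$ is zero in $\Omega_6(\eta)$, then $\varphi$ extends to a diffeomorphism $N\to N'$.* ∎

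### 4.2. The classification

**4.2.1. Theorem.** *Let $X,X'$ be admissible real threefolds of the same numerical type, with real parts $F,F'$ and hyperplane classes $\ell,\ell'$. Then every diffeomorphism $\psi\colon F\to F'$ with $\psi^*\ell'=\ell$ extends to an orientation-preserving equivariant diffeomorphism $X\to X'$.*

*Proof.* Since $\nu\cong TF$ and $\nu'\cong TF'$, the map $\psi$ is covered by a bundle isometry $\Psi\colon\nu\to\nu'$. It defines an equivariant diffeomorphism $U\to U'$. Replacing $\Psi$ by $-\Psi$ if necessary, we may assume that it preserves the complex orientations.

Over $U$, the bundle $\mathcal H$ with its real structure is the pull-back of $L\otimes\mathbb C$. Fix an isomorphism $L\cong\psi^*L'$. For any choice of $\Psi$, it identifies $E$ with $E'$ along the induced map $\varphi\colon\partial N\to\partial N'$. This identification respects the canonical orientations of 2.2.

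We shall correct $\Psi$ twice by orientation-preserving isometries of $\nu$ covering the identity of $F$.

*Step 1: matching the spin structures.* By 2.2.1, we can choose spin structures on $TN\oplus\eta$ and $TN'\oplus\eta$. On the boundary they differ by a class in
$$H^1(P(\nu);\mathbb Z/2)=H^1(F;\mathbb Z/2)\oplus\langle x\rangle.$$
Changing the structure on $N'$ by $x$ if necessary, we may assume that the difference is a class $\alpha\in H^1(F;\mathbb Z/2)$.

Let $\Sigma\subset F$ be a closed surface dual to $\alpha$. Identify a neighborhood of $\Sigma$ with the unit interval bundle of its normal line bundle $n$. The bundle $\operatorname{Hom}(n,\mathfrak{so}(\nu))$ over $\Sigma$ has rank three, so it has a nowhere vanishing section $R$. Normalize $R$ so that unit vectors go to infinitesimal rotations of unit angular speed. Let $T$ be the half-turn about the axis of these rotations. Put
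$$\gamma(v)=T\exp(\pi R(v)),\qquad v\in n,\ |v|\le1.$$
This is the identity for $|v|=1$. After reparametrizing near the ends of the intervals, we extend it by the identity to an isometry $\gamma$ of $\nu$.

The change of the spin structure under $\gamma$ is supported over the neighborhood of $\Sigma$. It is therefore dual to a sum of components of $\Sigma$. To find the coefficient of a component, take an interval crossing it, and lift this interval to $P(\nu)$ by the axis of rotation. The lifted arc is fixed pointwise by $\gamma$, and $\gamma$ acts trivially on $\eta$ over it. Along the arc, the differential of $\gamma$ makes one full turn in the tangent plane of the fibre. So every coefficient is 1, and $\gamma$ changes the spin structure by $\alpha$.

After replacing $\Psi$ by $\Psi\gamma$, the map $\varphi$ is compatible with the $\eta$-structures.

*Step 2: the bordism class.* Let $M=N\cup_\varphi(-N')$. Its double cover is $\widetilde N\cup(-\widetilde N')$. The gluing extends to an orientation-preserving identification of $(U,\mathcal H)$ with $(U',\mathcal H')$. Hence the numbers $h^3$ and $hp_1$ of $\widetilde M$ are the differences of those of $X$ and $X'$, and so they vanish. Also, $\chi(M)=2\chi(N)$ is even. By 3.2.2, $[M]$ is an even multiple of $[\mathbb{RP}^6]$.

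*Step 3: removing this class.* Trivialize $\nu$ and $L$ over a ball $D^3\subset F$. The part of a bicollar of $\partial N\subset M$ lying over this ball is $D^4\times\mathbb{RP}^2$. There $E=\lambda\oplus\mathbb R$, and the $\eta$-structure is pulled back from a $\mathrm{Pin}^-$-structure on $\mathbb{RP}^2$.

Compose $\Psi$ with the isometry of $\nu$ given by a generator $(D^3,\partial D^3)\to(SO(3),1)$ of $\pi_3(SO(3))$. The spin structures still match, since
$$H^1(D^3\times\mathbb{RP}^2,\partial D^3\times\mathbb{RP}^2;\mathbb Z/2)=0.$$
The new closed manifold is the fibre sum of $M$ and $P(V)$ along $\mathbb{RP}^2$. On the separating $S^3\times\mathbb{RP}^2$ the structure is unchanged, so it extends over the piece $D^4\times\mathbb{RP}^2$ removed from $P(V)$. The fibre sum is bordant to the disjoint union, through the handle $[0,1]\times D^4\times\mathbb{RP}^2$. By 3.3.1, the class $[M]$ thus changes by $\pm2[\mathbb{RP}^6]$.

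Parallel copies of this twist, made in disjoint smaller balls of $D^3$, all change $[M]$ by the same element. Since $16[\mathbb{RP}^6]=0$, a suitable number of them makes $[M]=0$.

*Step 4: conclusion.* By 2.2.1, 2.3.2 and 4.1.1, the map $\varphi$ extends to a diffeomorphism $N\to N'$. We may take it to be a product in collars. One of its two lifts $\widetilde N\to\widetilde N'$ agrees with $\Psi$ on the connected manifold $\partial U$. Together with $\Psi\colon U\to U'$, this lift gives the required diffeomorphism. ∎

## §5. Quartics and double solids

### 5.1. The equations and the main statement

For $k=2$ or $3$, put
$$q(t)=\frac{t^{2k}-kt^2+k-1}{k-1},\qquad r(t)=t^{2k}-2kt+2k-1 .$$
All critical points of these polynomials are non-degenerate.

On the real line, $q$ has two minima $q(\pm1)=0$ and one local maximum $q(0)=1$. For $k=3$ it has the further critical value $q(\pm i)=2$.

The critical values of $r$ are $r(\zeta)=(2k-1)(1-\zeta)$, where $\zeta^{2k-1}=1$. They are pairwise distinct. Apart from the minimum $r(1)=0$, they are non-real and have real part greater than 3.

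For $1\le j<n\le4$ and $j-1<s<j$, let
$$f_{n,j}=q(x_1)+\dots+q(x_j)+r(x_{j+1})+\dots+r(x_n)-s .$$
The number $s$ is not a sum of critical values, and the leading form of $f_{n,j}$ is of Fermat type. So $f_{n,j}=0$ defines a non-singular real hypersurface of degree $2k$ in $P^n$. Its deformation class does not depend on $s$.

For $k=2$ and $j=2,3$, let $X_j\subset P^4$ be the quartic $f_{4,j}=0$. For $k=2,3$ and $j=1,2$, let $Y_j^k\subset P(1,1,1,1,k)$ be the double solid $w^2=f_{3,j}$. These are Fano threefolds with $\pi_1=0$ and $H_2=\mathbb Z$; see [IP] for these facts and for their Betti numbers.

**5.1.1. Theorem.** *In each of the pairs $(X_2,X_3)$, $(Y_1^2,Y_2^2)$, $(Y_1^3,Y_2^3)$, the two real threefolds are equivariantly diffeomorphic and are not deformation equivalent. In particular, the families of quartic threefolds, of quartic double solids, and of sextic double solids are not quasi-simple.*

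We check the assumptions of Theorem 4.2.1 in 5.2 and 5.3, and distinguish the deformation classes in 5.4.

### 5.2. The real parts

**5.2.1. Lemma.** *A diffeomorphism of $\mathbb R^n$ takes $W_{n,j}=\{f_{n,j}\le0\}$ to a tubular neighborhood of the standard sphere $S^{j-1}\subset\mathbb R^j\subset\mathbb R^n$.*

*Proof.* Let $g=q(x_1)+\dots+q(x_j)$. For large $C$, the set $\{g\le C\}\subset\mathbb R^j$ is a star-shaped ball. The only real critical point with $g\ge s$ is the origin, a non-degenerate local maximum. Hence $\{g\le s\}$ is ambient isotopic to a standard spherical shell.

There is a diffeomorphism $t\mapsto u$ of $\mathbb R$ with $r(t)=u^2$. Applying it to the last $n-j$ coordinates turns $W_{n,j}$ into the thickening $\{|u|^2\le s-g\}$ of this shell. ∎

**5.2.2. Lemma.** *In each of the three pairs, the real parts are connected and admit a diffeomorphism preserving the hyperplane class. The deficiencies are as follows.*

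| | $b_3(X)$ | $b_*(F)$ | $d$ |
|---|---|---|---|
| $X_2,\ X_3$ | 60 | 4 | 30 |
| $Y_1^2,\ Y_2^2$ | 20 | 8 | 8 |
| $Y_1^3,\ Y_2^3$ | 104 | 6 | 51 |

*Proof.* The real parts of $X_2$ and $X_3$ lie in $\mathbb R^4$, so $\ell=0$. They bound $S^1\times D^3$ and $S^2\times D^2$ respectively. Hence both are diffeomorphic to $S^1\times S^2$.

For the double solids, $W_{3,1}$ is a pair of balls and $W_{3,2}$ is an unknotted solid torus. Choose a ball $B\subset\mathbb R^3$ containing both in its interior. Over $\mathbb{RP}^3\setminus\operatorname{int}B$, identify the two real parts by the rescaling $w\mapsto w\sqrt{f_{3,2}/f_{3,1}}$.

Over $B$, the real part of $Y^k_j$ is the double of $B\setminus\operatorname{int}W_{3,j}$ along $\partial W_{3,j}$. Write $S^3=B\cup B'$, and cap the two boundary spheres by two copies of $B'$. We obtain the double of $S^2\times[0,1]$ for $j=1$ and the double of a solid torus for $j=2$. Both are $S^1\times S^2$, and in both the two copies of $B'$ are embedded with opposite orientations.

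By the disc theorem, the identification therefore extends over $B$. It preserves the surface at infinity, which is dual to $\ell$.

The part over $\mathbb{RP}^3\setminus\operatorname{int}B$ consists of two punctured copies of $\mathbb{RP}^3$ if $k=2$, and is $S^2\times[0,1]$ if $k=3$. So $F$ is connected, and its first Betti number modulo 2 is 3 or 2 respectively. ∎

### 5.3. Primitivity

We use the join construction of vanishing cycles, cf. [ST].

**5.3.1. Lemma.** *The real part of each of the six threefolds is primitive.*

*Proof.* After renaming the variables, each affine equation has the form
$$g_1(z_1)+g_2(z_2)+g_3(z_3)+r(z_4)=s,$$
where each $g_i$ is $q$, $r$, or $-z^2$. Each $g_i$ has a real non-degenerate critical point $a_i$ with $g_i(a_i)=0$.

Primitivity is preserved by deformation, so we may exclude finitely many values of $s$. We can then assume the following.

1. The segments from $s$ to the critical values of $r$ meet only at $s$.
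2. For each non-real critical value $v$ of $r$, the segment $(0,s-v]$ contains no critical value of $q$ or $r$.

Over each segment $[v,s]$ in condition 1 there is an arc which passes through the critical point and joins two roots of $r=s$. The transpositions of these pairs of roots generate the monodromy group of $r$, which is transitive. Exactly two roots are real, and they are joined by the arc for $v=0$. Hence, for some non-real $v$, the arc has exactly one real endpoint.

Fix this $v$ and put $\delta=s-v\notin\mathbb R$. Parametrize the arc by $\gamma_4\colon[-1,1]\to\mathbb C$ so that $r(\gamma_4(t))=v+t^2\delta$. By condition 2, there are smooth arcs $\gamma_i\colon[-1,1]\to\mathbb C$, $i\le3$, with
$$\gamma_i(0)=a_i,\qquad g_i(\gamma_i(t))=t^2\delta .$$
The map $(t_1,\dots,t_4)\mapsto(\gamma_1(t_1),\dots,\gamma_4(t_4))$ sends the unit sphere $S^3$ into the threefold.

At a real point of the image, $t_i^2\delta$ is real for $i\le3$. So $t_1=t_2=t_3=0$ and $t_4=\pm1$. Exactly one of these two points is real.

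At that point $r'(z_4)\ne0$, so $z_1,z_2,z_3$ are local coordinates in which $F=\mathbb R^3$. The equality $g_i''(a_i)\gamma_i'(0)^2=2\delta$ shows that $\gamma_i'(0)\notin\mathbb R$ for $i\le3$. Thus the sphere meets $F$ transversally at a single point. ∎

By 5.2.2 and 5.3.1, all six threefolds are admissible. The members of each pair belong to one complex family, so they have the same numerical type. By Theorem 4.2.1, they are equivariantly diffeomorphic.

### 5.4. Deformation invariants

A compact Kähler threefold with $b_2=1$ and $c_1^3>0$ is Fano. So all fibres in a deformation of one of our threefolds are Fano, with the same index and degree. By Iskovskikh's classification [IP], the ring $\bigoplus_m H^0(\mathcal H^m)$ presents them as follows.

- In index 2 with $h^3=2$, the threefold is a quartic double solid $w^2=f$.
- In index 1 with $h^3=2$, it is a sextic double solid $w^2=f$.
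- In index 1 with $h^3=4$, it is either a quartic in $P^4$, or a *double quadric* $Q(x)=0$, $w^2=G(x)$ in $P(1^5,2)$, where $\deg Q=2$ and $\deg G=4$.

By Kodaira vanishing, the generators and relations of this ring extend to nearby fibres. Over real points of the base they can be chosen real, because our threefolds have real points.

*Double solids.* The form $f$ is determined up to a real linear change of variables and a positive factor, and it varies continuously in a real deformation. Hence the topological type of the real branch surface is a deformation invariant. By 5.2.1, this surface is a pair of spheres for $Y_1^k$ and a torus for $Y_2^k$.

*Quartics.* To a real quartic we assign the homeomorphism type of $\mathbb{RP}^4\setminus F$. We must check that it does not change on passing through double quadrics.

Let $Q_0=0$, $w^2=G_0$ be a real double quadric. After completing the square, its small real deformations have equations
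$$\tau w=Q(x),\qquad w^2=G(x),$$
where the real triple $(\tau,Q,G)$ lies in a small ball centered at $(0,Q_0,G_0)$. All triples in this ball define non-singular threefolds. For $\tau\ne0$ we obtain the quartic $Q^2=\tau^2G$. The half-balls $\tau>0$ and $\tau<0$ are connected, and they give the same set of quartics. So all these quartics have the same complement type, and we assign this type to the double quadric.

The assigned type is locally constant in $(Q_0,G_0)$. It does not depend on the presentation. Indeed, two presentations differ by a linear change of $x$, by rescalings of $w$ and $Q_0$, and by adding a multiple of $Q_0$ to $G_0$. The rescalings are absorbed in $\tau$, and the multiple of $Q_0$ can be added continuously. We have thus obtained a deformation invariant.

For $X_j$, the complement $\mathbb{RP}^4\setminus F$ has two components. The one containing the hyperplane at infinity is non-orientable. The orientable one is $\operatorname{int}W_{4,j}$, which is homotopy equivalent to $S^1$ for $j=2$ and to $S^2$ for $j=3$. So $X_2$ and $X_3$ are not deformation equivalent. This completes the proof of Theorem 5.1.1. ∎

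## §6. Concluding remarks

### 6.1. The assumptions of the classification

Theorem 4.2.1 does not use the Fano condition. It applies, for example, to admissible three-dimensional complete intersections of any multidegree. When $F$ is non-orientable, primitivity just means that $[F]\ne0$ in $H_3(X;\mathbb Z/2)$.

The bound $d\ge7$ is used only to obtain the two handles needed for cancellation, and we do not claim that it is sharp. Primitivity plays a more essential role: without it, the normal sphere of $F$ survives in $\pi_2(N)$ and the normal type changes. We have not treated this case, nor that of disconnected real parts.

### 6.2. Further questions

We do not know the full list of quasi-simple families of Fano threefolds. It would also be interesting to know whether the real structures in Theorem 5.1.1 are conjugate by a symplectomorphism. The surgery used here gives no control over the symplectic form.
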